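\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{On fibred Gorenstein 3-folds---Arakelov and Castelnuovo type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\numberwithin{equation}{section}

\begin{abstract}
Let $X$ be a Gorenstein minimal 3-fold of general type. We give optimal bounds, in terms of $\chi(\omega_X)$, for the fibers of any fibration of $X$ over a curve or a surface of general type. Two structure theorems follow. First, $p_g(X)=0$ if and only if $X$ is a locally trivial bundle of surfaces with $p_g=0$ over a curve of genus $\geq 2$. Second, $\chi(\omega_X)\geq q(X)-5$, with equality if and only if $X$ is a product of three curves, two of which have genus $2$. Every pair $(\chi,q)$ with $\chi\geq 1$ and $0\leq q\leq \chi+5$ occurs.
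\end{abstract}
\maketitle

\section{\bf Introduction}

Let $X$ be a Gorenstein minimal 3-fold of general type over $\bC$. This means that $X$ is projective with $\bQ$-factorial terminal singularities and that $K_X$ is a nef and big Cartier divisor. If the canonical map of $X$ is of fiber type, then its fibers have bounded invariants, by Chen--Hacon \cite{CH}. Chen--Cui \cite{CC} improved the bounds and found new examples. Both papers bound $K_X^3$ from below in terms of the fiber, and then apply the Miyaoka--Yau inequality $K_X^3\leq 72\chi(\omega_X)$, which takes no account of the fibration.

For surfaces there is a finer tool. If a minimal surface $S$ is fibred by curves of genus $g\geq 2$ over a curve of genus $b$, then $\chi(\OO_S)\geq (g-1)(b-1)$, with equality only for fiber bundles (Arakelov, Parshin). From this and the Castelnuovo--de Franchis inequality, Beauville \cite{Be} deduced that a minimal surface of general type satisfies $\chi(\OO_S)\geq q(S)-3$, with equality only for the product of two curves, one of them of genus $2$. This suggests the following.

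\begin{question}\label{q}
(1) How large can the fibers of a fibration of $X$ be, given $\chi(\omega_X)$ and the base?

(2) Which $X$ have empty canonical system?

(3) Which pairs $(\chi(\omega_X),q(X))$ occur?
\end{question}

We answer (1) for bases of general type, and (2) and (3) completely.

\begin{thm}\label{main}
Let $X$ be a Gorenstein minimal 3-fold of general type.
\begin{itemize}
\item[(i)] Let $f:X\dashrightarrow Y$ be a rational fibration by curves of genus $g$ over a smooth minimal surface $Y$ of general type. Then
$$\chi(\omega_X)\geq \tfrac{1}{9}(g-1)K_Y^2.$$
\item[(ii)] Let $f:X\rightarrow B$ be a fibration over a curve of genus $b$, with general fiber $F$. Then
$$\chi(\omega_X)\geq (b-1)\chi(\OO_F)+\tfrac{1}{96}K_{X/B}^3.$$
In particular $\chi(\omega_X)\geq (b-1)\chi(\OO_F)$. Equality holds in the latter inequality if and only if $f$ is a locally trivial fiber bundle.
\end{itemize}
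\end{thm}

Surfaces of general type with $p_g=0$ are far from being classified. The next theorem shows that they account for all the Gorenstein examples in dimension three.

\begin{thm}\label{pg0}
A Gorenstein minimal 3-fold $X$ of general type has $p_g(X)=0$ if and only if
$$X\cong (S\times C)/G,$$
where $S$ is a minimal surface of general type with $p_g(S)=0$, $C$ is a curve of genus $\geq 2$, and the finite group $G$ acts on $S$ and acts freely on $C$. In particular $X$ is smooth.
\end{thm}

Our third result is the 3-dimensional version of Beauville's theorem.

\begin{thm}\label{cast}
Every Gorenstein minimal 3-fold $X$ of general type satisfies
$$\chi(\omega_X)\geq q(X)-5.$$
Equality holds if and only if $X\cong C_1\times C_2\times C_3$ with $g(C_1)=g(C_2)=2$ and $g(C_3)\geq 2$. A pair of integers $(\chi,q)$ is of the form $(\chi(\omega_X),q(X))$ if and only if $\chi\geq 1$ and $0\leq q\leq \chi+5$.
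\end{thm}

All three theorems fail for minimal 3-folds of Cartier index $2$ (Example \ref{nonG}). The constant $\frac19$ is optimal (Example \ref{sharp}), and $K_Y^2/9$ cannot be replaced by $\chi(\OO_Y)$ (Example \ref{Z3}). We also obtain a boundedness theorem for families of surfaces over a base of any genus (Corollary \ref{rank}). We do not determine the optimal constants asked for in \cite[Question 1.1]{CC}. There the base is typically ruled, rational or elliptic, and Theorem \ref{main} does not improve the known constants.
\medskip

The closest earlier results are the following. Ohno \cite{Oh}, Barja \cite{Ba} and Hu--Zhang \cite{HZ} studied {\it lower} bounds for $K_{X/B}^3$, whereas Theorem \ref{main}(ii) is an upper bound. Barja also proved $\chi(\omega_X)\geq (b-1)\chi(\OO_F)$ under additional hypotheses, and observed that it can fail for general 3-folds. Kawamata's product formula for volumes \cite{Ka} and the inequality $K_X^3\leq 64\chi(\omega_X)$ of \cite{GKPT} give Theorem \ref{main}(i) with $\frac{3}{32}$ in place of $\frac19$. When $p_g(X)=0$, Chen--Hacon \cite[\S 3]{CH} showed that the Albanese map is a pencil of surfaces with $p_g=0$. The new point in Theorem \ref{pg0} is that this pencil can neither vary nor degenerate. Pareschi--Popa \cite{PP} proved $\chi(\omega_V)\geq q(V)-\dim V$ for manifolds $V$ of maximal Albanese dimension without higher irrational pencils. We use their theorem, and our work is to treat the 3-folds which do have such pencils.

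To prove Theorem \ref{main} we restrict $\Omega_X$ to a general surface in $X$, as Miyaoka does in \cite{Mi87}. We then filter it by means of the fibration, rather than by the Harder--Narasimhan filtration. In case (i) the rank two piece is a subsheaf, and we apply an inequality of Miyaoka. In case (ii) it is a quotient, and we apply Bogomolov's inequality in the relative form used by Moriwaki \cite{Mo}.
\medskip

A fibration is a surjective morphism with connected fibers. A rational fibration is a rational map which becomes a fibration on a birational model. We write $q(X)=h^1(\OO_X)$.

\section{\bf Technical preparation}

\begin{setup}\label{c2}{\bf The second Chern class.}

Let $X$ be a projective 3-fold with $\bQ$-factorial terminal Gorenstein singularities, and let $U$ be its smooth locus. The singularities are isolated and rational. Hence $p_g$, $q$, $\chi(\omega_X)$ and the direct images used below may be computed on a resolution. Also, every rational map from $X$ to an abelian variety or to a curve of positive genus is a morphism.

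For a Cartier divisor $H$, the number $H.c_2(X)$ is defined by pulling back $H$ to a resolution which is an isomorphism over $U$. If $|H|$ is free and big, a general $S\in |H|$ is a smooth irreducible surface contained in $U$, and $H.c_2(X)=c_2(\Omega_U|_S)$. Riemann--Roch and Serre duality give
\begin{equation}\label{RR}
24\chi(\omega_X)=K_X.c_2(X).
\end{equation}
If $K_X$ is nef and big, then $K_X^3\leq 72\chi(\omega_X)$ by \cite{Mi87}, so that $\chi(\omega_X)\geq 1$.
\end{setup}

\begin{setup}\label{two}{\bf Two inequalities for sheaves of rank two.}

Let $S$ be a smooth projective surface.

(a) Let $\cG\subset\Omega_S$ be locally free of rank $2$. Assume that $c_1(\cG)$ is pseudo-effective, with Zariski decomposition $M+N$, where $M$ is the nef part. By Miyaoka \cite[Remark 4.18]{Mi84} (see also \cite{La}),
\begin{equation}\label{Miy}
c_2(\cG)\geq \tfrac13M^2+\tfrac14N^2.
\end{equation}
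This is Miyaoka's inequality $c_1^2\leq 3c_2$ for the $\bQ$-twist $\cG(-N/2)$, whose determinant is nef.

(b) Let $\cE$ be torsion free of rank $2$, and let $C$ be a smooth irreducible fiber of a morphism from $S$ onto a curve. If $\cE$ is locally free along $C$ and $\cE|_C$ is semistable, then (cf. \cite{Mo})
\begin{equation}\label{Bog}
4c_2(\cE)\geq c_1(\cE)^2.
\end{equation}
Indeed, we may replace $\cE$ by its double dual. If (\ref{Bog}) fails, Bogomolov's theorem gives a saturated line bundle $A\subset \cE$ such that $\xi=2A-c_1(\cE)$ has positive square and positive degree on ample divisors. The Hodge index theorem gives $\xi.C>0$, so $A|_C$ destabilizes $\cE|_C$.
\end{setup}

\begin{setup}\label{di}{\bf Direct images.}

Let $f:V\rightarrow W$ be a surjective morphism of projective varieties with $V$ smooth, of relative dimension $d$. By Koll\'ar \cite{Ko86}, the sheaves $R^if_*\omega_V$ are torsion free. If $f$ is a fibration and $W$ is smooth, then $R^df_*\omega_V=\omega_W$. If $W$ is a smooth curve, then each $R^if_*\omega_{V/W}$ is semi-positive.

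Suppose that $W$ has a generically finite morphism to an abelian variety $A$. By Hacon's generic vanishing theorem \cite{Ha} together with \cite{Ko86},
\begin{equation}\label{GV}
\chi(R^if_*\omega_V)=h^0(W,R^if_*\omega_V\otimes\alpha)\quad\text{for general }\alpha\in {\rm Pic}^0(A).
\end{equation}
\end{setup}

\begin{setup}\label{surf}{\bf Irregular surfaces.}

Let $Y$ be a minimal surface of general type. We use the following facts.
\begin{itemize}
\item[(a)] $\chi(\OO_Y)\geq q(Y)-3$, and equality holds only if $Y$ is the product of a curve of genus $2$ and a curve of genus $\geq 2$ (\cite{Be}).
\item[(b)] If $Y$ has maximal Albanese dimension, then $K_Y^2\geq 4\chi(\OO_Y)$ (\cite{Pa}), and equality implies $q(Y)=2$ (\cite{BPS}).
\item[(c)] If $q(Y)\geq 5$ and $p_g(Y)=2q(Y)-3$, then $K_Y^2\geq 7\chi(\OO_Y)-1$ (\cite{MP}; see \cite{DL} for recent work on these surfaces).
\end{itemize}
If a smooth projective surface has no fibration onto a curve of genus $\geq 2$, then $\alpha\wedge\beta\neq 0$ for any two independent holomorphic 1-forms, and consequently $p_g\geq 2q-3$ (Castelnuovo--de Franchis). For large $q$ we need the following auxiliary estimate, and we include its proof.
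\end{setup}

\begin{lem}\label{quad}
Let $Y$ be a smooth projective surface of irregularity $s\geq 3$, with no fibration onto a curve of genus $\geq 2$. Then $4\chi(\OO_Y)\geq (s-2)^2$.
\end{lem}

\begin{proof}
To a basis $(\alpha_j)$ of $W=H^0(\Omega_Y)$ attach the form $\theta=\sqrt{-1}\sum_j\alpha_j\wedge\bar\alpha_j$. We first show that $\int\theta^2$ attains its minimum on the ${\rm SL}_s(\bC)$-orbit of a fixed basis. Each basis in this orbit gives the same $\theta$ as a basis $(\lambda_j\beta_j)$, where $(\beta_j)$ lies in the ${\rm U}(s)$-orbit of the fixed basis, $\lambda_1\geq\dots\geq\lambda_s>0$ and $\prod\lambda_j=1$. Since $\beta_1\wedge\beta_2\neq 0$, compactness gives a constant $c>0$ with
$$\int\theta^2\geq c(\lambda_1\lambda_2)^2\geq c\lambda_1^{2(s-2)/(s-1)}.$$
So the minimum exists. Take a minimizing basis and declare it orthonormal.

Rescaling two vectors of any orthonormal basis by $e^{\tau}$ and $e^{-\tau}$ and differentiating at $\tau=0$, we find
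$$\int\theta\wedge\sqrt{-1}\,\alpha\wedge\bar\alpha=\frac1s\int\theta^2\quad\text{for every unit vector }\alpha\in W.$$
Let $\alpha,\beta$ be orthonormal, $w=\alpha\wedge\beta$ and $\eta=\sqrt{-1}(\alpha\wedge\bar\alpha+\beta\wedge\bar\beta)$. The Hodge index theorem gives
\begin{equation}\label{HI}
2\int w\wedge\bar w=\int\eta^2\leq \frac{(\int\eta\wedge\theta)^2}{\int\theta^2}=\frac{4}{s^2}\int\theta^2.
\end{equation}

For general $y\in Y$, let $u_y\in\wedge^2W$ be the wedge of an orthonormal basis of the orthogonal complement of $\ker(W\rightarrow T_y^*Y)$. At $y$ we have $2w\wedge\bar w=|\langle w,u_y\rangle|^2\theta^2$ for all $w\in\wedge^2W$. Let $\nu$ be the probability measure $\theta^2/\int\theta^2$, and consider the Hermitian operator
$$A=\int\langle\,\cdot\,,u_y\rangle u_y\,d\nu(y)$$
on $\wedge^2W$. Then $\langle Aw,w\rangle=2\int w\wedge\bar w/\int\theta^2$, so ${\rm rank}\,A\leq p_g(Y)$. Moreover ${\rm tr}\,A=1$, and by (\ref{HI})
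$${\rm tr}\,A^2=\int\langle Au_y,u_y\rangle\,d\nu(y)\leq 4/s^2.$$
Hence $p_g(Y)\geq({\rm tr}\,A)^2/{\rm tr}\,A^2\geq s^2/4$, which is the assertion.
\end{proof}

\section{\bf Families of curves}

In this section $f:X\dashrightarrow Y$ is as in Theorem \ref{main}(i). Put
$$v:=(2g-2)K_Y^2>0.$$
Let $\cG\subset\Omega_U$ be the saturated subsheaf of rank $2$ which is generically equal to $f^*\Omega_Y$. Let $\Lambda$ and $R$ be Weil divisors on $X$ which represent $c_1(\cG)$ and $c_1(\Omega_U/\cG)$. They are $\bQ$-Cartier, and $K_X\sim \Lambda+R$. Neither needs to be nef, so we first bound them from below by nef divisors on a cover.

\begin{lem}\label{cover}
There are a smooth projective 3-fold $T$, a generically finite morphism $p:T\rightarrow X$ of some degree $\delta$, and nef divisors $P$, $Q$ on $T$ such that:
\begin{itemize}
\item[(i)] $f\circ p$ is a morphism, $P=(f\circ p)^*K_Y$ and $P^2.Q=\delta v$;
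\item[(ii)] $p^*\Lambda-P$ and $p^*R-Q$ are $\bQ$-linearly equivalent to effective $\bQ$-divisors.
\end{itemize}
\end{lem}

\begin{proof}
By stable reduction \cite{dJ}, there is a generically finite morphism $Y_1\rightarrow Y$ from a smooth projective surface over which the generic fiber of $f$ extends to a family of stable curves $X_1\rightarrow Y_1$. The Cartier divisor $K_{X_1/Y_1}$ is nef (see \cite[Theorem 0.4]{Ke}). Choose a resolution $r:T\rightarrow X_1$ such that the induced map $p:T\rightarrow X$ is a morphism. Put $P=(f\circ p)^*K_Y$ and $Q=r^*K_{X_1/Y_1}$. Since $\delta=\deg(Y_1/Y)$, (i) holds.

Pull-back of forms embeds $H^0(Y,kK_Y)$ in $H^0(X,k\Lambda)$. For $k$ large and divisible, we obtain a subsystem of $|kp^*\Lambda|$ whose movable part is the pull-back of the free system $|kK_Y|$. This proves the first half of (ii).

A non-zero element of $\Omega_{\bC(X)/\bC(Y)}$ is a rational section of both $\OO_X(R)$ and $\omega_{X_1/Y_1}$. Use it to fix the divisors $R$ and $Q$, and put $\Theta=p^*R-Q$. We claim that $\Theta\geq 0$. The divisor $-\Theta$ is $p$-nef. By the negativity lemma \cite[Lemma 3.39]{KM}, applied to the Stein factorization of $p$, it suffices to check the coefficient of $\Theta$ along each prime divisor $E\subset T$ such that $E_X:=p(E)$ is a divisor. If $E$ dominates $Y$, the coefficient is zero.

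Assume that $E$ does not dominate $Y$. The sign of the coefficient is unchanged if we replace $Y_1$ by a generically finite cover, pull back $X_1$, and replace $E$ by a divisor lying over it. Blowing up $Y$ does not change $\cG$. So we may assume that $E_X$ maps onto a curve of $Y$. At a general point of $E_X$ there are then analytic coordinates in which
$$f(x,y,z)=(x^e,y).$$
There $\cG$ is generated by $dx$ and $dy$, and $\OO_X(R)$ by $dz$. We may further assume that $E$ maps onto a curve $E_1\subset Y_1$, and that at a general point of $E_1$ the map $Y_1\rightarrow Y$ is $(t,y)\mapsto(t^{ee'},y)$ for some $e'\geq 1$.

The normalization of $X\times_YY_1$ is then locally a disjoint union of charts with coordinates $(t,y,z)$, where $x=\zeta t^{e'}$ and $\zeta^e=1$. The divisor $E$ is given by $t=0$ in one of these charts. Hence $dz$ generates $\omega_{T/Y_1}$ at a general point of $E$. So the coefficient of $\Theta$ along $E$ equals that of $K_{T/Y_1}-r^*K_{X_1/Y_1}$, which is the discrepancy of $E$ over $X_1$. Over a general point of $E_1$, the singularities of $X_1$ have equations $z_1z_2=t^k$ and are canonical. The discrepancy is therefore non-negative.
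\end{proof}

\begin{thm}\label{curves}
Under the assumptions of Theorem \ref{main}(i), one has $18\chi(\omega_X)\geq v$.
\end{thm}

\begin{proof}
Take $m$ such that $|mK_X|$ is free, and let $S\in|mK_X|$ be general. The reflexive sheaf $\cG$ is locally free outside a finite set, and it is a subbundle of $\Omega_U$ outside a set of dimension $\leq 1$. So we have an exact sequence
$$0\longrightarrow\cG|_S\longrightarrow\Omega_U|_S\longrightarrow {\mathcal I}\otimes\OO_S(R)\longrightarrow 0,$$
where $\cG|_S$ is locally free and ${\mathcal I}$ is the ideal of a finite subscheme. By (\ref{RR}),
\begin{equation}\label{start}
24m\chi(\omega_X)\geq c_2(\cG|_S)+\Lambda|_S.R|_S.
\end{equation}

Keep the notation of Lemma \ref{cover}. By Bertini's theorem, $S'=p^{-1}(S)$ is smooth and irreducible. It is not contained in the effective divisors of Lemma \ref{cover}(ii), and $\rho:=p|_{S'}:S'\rightarrow S$ has degree $\delta$. Since $p^*K_X-P-Q$ is $\bQ$-effective and $P$, $Q$ are nef,
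\begin{equation}\label{PQ}
P^2.S'\geq m\delta v,\qquad P.Q.S'\geq m\delta v.
\end{equation}
In particular $S$ dominates $Y$, so the natural map $\cG|_S\rightarrow\Omega_S$ is injective. Also $\Lambda|_S$ is big, because $P|_{S'}$ is.

Let $\Lambda|_S=M+N$ be the Zariski decomposition. Then $\rho^*M$ is the nef part of $(p^*\Lambda)|_{S'}$. By the maximality of the nef part, $\rho^*M-P|_{S'}$ is $\bQ$-effective. Now Lemma \ref{cover}(ii) and (\ref{PQ}) give
$$\delta M^2\geq P^2.S'\geq m\delta v,\qquad
\delta M.R|_S\geq\rho^*M.Q|_{S'}\geq P.Q.S'\geq m\delta v.$$
Since $R|_S=K_X|_S-M-N$ and $M.N=0$, we also have
$$N.R|_S=N.K_X|_S-N^2\geq -N^2.$$
Substituting these estimates and (\ref{Miy}) into (\ref{start}), and using $N^2\leq 0$, we obtain
$$24m\chi(\omega_X)\geq\tfrac13M^2+M.R|_S-\tfrac34N^2\geq\tfrac43mv.$$
\end{proof}

\section{\bf Families of surfaces}

Here the assumptions are slightly weaker than in Theorem \ref{main}(ii). Let $X$ be as in \ref{c2}, and let $f:X\rightarrow B$ be a fibration onto a smooth curve of genus $b\geq 0$. Assume that $K_X$ is $f$-nef and that the general fiber $F$ is of general type. Then $F$ is smooth and minimal, and $K_f:=K_{X/B}$ is nef by \cite[Theorem 1.4]{Oh}. Put
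$$\chi_f:=\chi(\omega_X)-(b-1)\chi(\OO_F).$$
Since $F.c_2(X)=c_2(F)$, Noether's formula and (\ref{RR}) give
\begin{equation}\label{chif}
24\chi_f=K_f.c_2(X)-(2b-2)K_F^2.
\end{equation}
On the other hand, \ref{di} and Riemann--Roch on $B$ give
\begin{equation}\label{deg}
\chi_f=\deg f_*\omega_{X/B}-\deg R^1f_*\omega_{X/B}\leq \deg f_*\omega_{X/B}.
\end{equation}

Let $X\rightarrow Z\rightarrow B$ be the relative canonical model. The general fiber of $Z\rightarrow B$ is the canonical model $F_c$ of $F$. Put $D=\sum(m_i-1)F_i$, where $F_i$ runs over the components of all fibers of $f$ and $m_i$ is the multiplicity of $F_i$.

\begin{prop}\label{96}
One has $96\chi_f\geq K_f^3+2K_f^2.D$. In particular $\chi_f\geq 0$.
\end{prop}

\begin{proof}
Fix a general fiber $F$ and a rational number $\varepsilon>0$. Since $K_{Z/B}$ is nef and relatively ample, $H:=K_f+\varepsilon F$ is the pull-back of an ample $\bQ$-divisor on $Z$. For $m$ large and divisible, $|mH|$ is free and cuts out the complete system $|mK_F|$ on $F$. Let $S\in|mH|$ be general and put $C=S\cap F$. The tangent sheaf of $F_c$ is semistable with respect to $K_{F_c}$, by Enoki \cite{En}. By the restriction theorem \cite{Fl}, $\Omega_F|_C$ is therefore semistable for $m\gg 0$.

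The differential of $f$ gives a map $\OO_U(f^*K_B+D)\rightarrow\Omega_U$ whose zero locus has dimension $\leq 1$. This locus meets $S$ in a finite set. Hence there is an exact sequence
$$0\longrightarrow\OO_S(f^*K_B+D)\longrightarrow\Omega_U|_S\longrightarrow\cE\longrightarrow 0,$$
where $\cE$ is torsion free, $c_1(\cE)=(K_f-D)|_S$ and $\cE|_C=\Omega_F|_C$. By (\ref{Bog}),
\begin{align*}
H.c_2(X)&\geq\tfrac14H.(K_f-D)^2+H.(f^*K_B+D).(K_f-D)\\
&=(2b-2)K_F^2+\tfrac14H.K_f^2+\tfrac12H.K_f.D-\tfrac34H.D^2.
\end{align*}
The divisor $D|_S$ is supported in fibers of $S\rightarrow B$, so $H.D^2\leq 0$ by Zariski's lemma. Drop the last term, let $\varepsilon\rightarrow 0$ and use (\ref{chif}).
\end{proof}

\begin{lem}\label{slope}
Let $m\geq 1$, and suppose that $f_*\omega_{X/B}^{\otimes m}$ is non-zero with maximal Harder--Narasimhan slope $\mu$. Then $mK_f^3\geq\mu K_F^2$.
\end{lem}

\begin{proof}
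Let ${\mathcal V}\subset f_*\omega_{X/B}^{\otimes m}$ be semistable of slope $\mu$. Then ${\rm Sym}^k{\mathcal V}$ is semistable, so its non-zero image in $f_*\omega_{X/B}^{\otimes mk}$ has slope $\geq k\mu$. By Riemann--Roch on $B$, the divisor $mkK_f-(\lfloor k\mu\rfloor-b)F$ is linearly equivalent to an effective divisor. Intersect it with $K_f^2$ and let $k\rightarrow\infty$.
\end{proof}

\begin{thm}\label{bundle}
The following are equivalent:
\begin{itemize}
\item[(i)] $\chi_f=0$;
\item[(ii)] $X\cong(F\times C)/G$ over $B$, where $C\rightarrow B$ is an \'etale Galois cover whose group $G$ acts faithfully on $F$;
\item[(iii)] $f$ is a locally trivial fiber bundle.
\end{itemize}
\end{thm}

\begin{proof}
Since ${\rm Aut}(F)$ is finite, (ii) and (iii) are equivalent. They imply (i) because $\chi$ is multiplicative in \'etale covers. Assume (i). By Proposition \ref{96},
$$K_f^3=K_f^2.D=0.$$

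{\it Step (1)}. By Lemma \ref{slope}, $\deg f_*\omega_{X/B}^{\otimes m}\leq 0$ for all $m$. By Koll\'ar \cite{Ko87}, a family of varieties of general type over a curve which is not birationally isotrivial has $f_*\omega_{X/B}^{\otimes m}$ big for some $m$. So $f$ is birationally isotrivial, and the generic fiber of $Z\rightarrow B$ is a twisted form of $F_c$. It is given by a homomorphism from the absolute Galois group of $\bC(B)$ to the finite group ${\rm Aut}(F_c)$. Let $G$ be the image, and let $C\rightarrow B$ be the corresponding Galois cover. We get a $G$-equivariant birational map
$$\psi:Z':=Z\times_BC\dashrightarrow F_c\times C$$
over $C$, which is an isomorphism on generic fibers. Here $G$ acts diagonally on $F_c\times C$.

{\it Step (2)}. We show that $\psi$ is an isomorphism. Since $K_f^2.D=0$, the map $X\rightarrow Z$ contracts every component of $D$. Thus $Z\rightarrow B$ is smooth at the generic points of all its fibers. As $Z$ is Cohen--Macaulay, so is $Z'$, and $Z'$ is normal by Serre's criterion. The divisor $K_{Z'/C}$ is the pull-back of $K_{Z/B}$. It is nef, it is ample over $C$, and its cube is zero.

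Resolve $\psi$ by birational morphisms $p:T\rightarrow Z'$ and $r:T\rightarrow F_c\times C$. Put $N=p^*K_{Z'/C}$ and $M=r^*K_{(F_c\times C)/C}$, and write
$$K_{T/C}=N+A=M+A',$$
where $A$ is $p$-exceptional and $A'$ is $r$-exceptional. Since $F_c\times C$ has canonical singularities, $A'\geq 0$. The divisor $\Theta:=N-M=A'-A$ is supported in fibers over $C$. Moreover $p_*\Theta\geq 0$ and $-\Theta$ is $p$-nef, so $\Theta\geq 0$ by the negativity lemma. Now
$$0=N^3-M^3=\Theta.(N^2+N.M+M^2),$$
and $M$, $N$ are nef. Hence $\Theta.M^2=0$, which means that $\Theta$ is $r$-exceptional. Since $\Theta$ is also $r$-nef, the negativity lemma gives $\Theta\leq 0$. Therefore $N=M$. So $Z'$ and $F_c\times C$ are the relative ${\rm Proj}$ of the same $\OO_C$-algebra, and $\psi$ is an isomorphism.

{\it Step (3)}. If $\gamma\in G$ fixes a point $c\in C$, then $\gamma$ acts trivially on the fiber of $Z\times_BC$ over $c$. By Step (2) it acts trivially on $F_c$, so $\gamma=1$. Hence $C\rightarrow B$ is \'etale.

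The smooth 3-fold $X_0:=(F\times C)/G$ and $X$ are both $\bQ$-factorial terminal and crepant over $Z$. They are therefore connected by flops over $Z$ (\cite{Ko89}). A curve contracted by $X_0\rightarrow Z$ is the image of $\Gamma\times\{c\}$ for a $(-2)$-curve $\Gamma\subset F$, and it moves in a divisor as $c$ varies. So $X_0$ has no flopping contraction over $Z$, and $X\cong X_0$.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{curves}, Proposition \ref{96} and Theorem \ref{bundle}.
\medskip

For a canonical pencil, all sections of $f_*\omega_X$ lie in one line subbundle. We now show that the fiber is bounded, over a base of any genus, whenever the positivity of $f_*\omega_{X/B}$ is concentrated in bounded rank. Recall Fujita's theorem \cite{Fu} that $f_*\omega_{X/B}$ is the direct sum of an ample bundle and a unitary flat bundle.

\begin{cor}\label{rank}
Assume that $f$ is not a fiber bundle, and let $r$ be the rank of the ample summand of $f_*\omega_{X/B}$. Then $K_F^2\leq 96r$ and $p_g(F)\leq 48r+2$.
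\end{cor}

\begin{proof}
By Theorem \ref{bundle} and (\ref{deg}), $0<\chi_f\leq \deg f_*\omega_{X/B}\leq r\mu$, where $\mu$ is the maximal slope of $f_*\omega_{X/B}$. Lemma \ref{slope} and Proposition \ref{96} give $\mu K_F^2\leq K_f^3\leq 96r\mu$. The bound on $p_g(F)$ follows from Noether's inequality.
\end{proof}

\section{\bf The geometric genus and the irregularity}

\begin{proof}[\bf Proof of Theorem \ref{pg0}]
A quotient $(S\times C)/G$ as in the statement is smooth, minimal and of general type, with $p_g=0$.

Conversely, assume $p_g(X)=0$. We begin as in \cite[\S 3]{CH}. From
$$1\leq\chi(\omega_X)=q(X)-h^2(\OO_X)-1$$
we get $q(X)\geq 2$. Let $f:X\rightarrow B$ be the Stein factorization of the Albanese map. If $\dim B=3$, a wedge of three 1-forms is a non-zero 3-form, which is impossible. If $\dim B=2$, then (\ref{GV}) and semicontinuity give
$$\chi(\omega_X)=\chi(f_*\omega_X)-\chi(R^1f_*\omega_X)\leq h^0(f_*\omega_X)=0,$$
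which is again impossible. So $B$ is a curve of genus $b\geq 2$.

By semi-positivity, $0=h^0(f_*\omega_X)\geq(b-1)p_g(F)$. Hence $p_g(F)=0$ and $f_*\omega_{X/B}=0$. Now (\ref{deg}) and Proposition \ref{96} force $\chi_f=0$, and Theorem \ref{bundle} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{cast}]
Write $\chi=\chi(\omega_X)$ and $q=q(X)$. The products in the statement have $\chi=g(C_3)-1=q-5$. We assume
\begin{equation}\label{ass}
\chi\leq q-5
\end{equation}
and show that $X$ is such a product. Since $\chi\geq 1$, we have $q\geq 6$.

{\it Case (1)}. $X$ has a fibration $f$ onto a curve $B$ of genus $b\geq 2$. Since $q\leq b+q(F)$, Theorem \ref{main}(ii) and \ref{surf}(a) give
$$\chi\geq(b-1)\chi(\OO_F)\geq\chi(\OO_F)+b-2\geq q(F)+b-5\geq q-5.$$
By (\ref{ass}), all four inequalities are equalities. The first gives $X\cong(F\times C)/G$ as in Theorem \ref{bundle}. The third gives $F\cong C_1\times C_2$ with $g(C_1)=2$. The fourth says that $G$ acts trivially on $H^0(\Omega_F)$. Then $G$ preserves both projections of $F$, and acts trivially on the 1-forms of $C_1$ and of $C_2$. Hence $G=1$ and $X\cong C_1\times C_2\times B$. Finally, the second equality reads $(b-2)(g(C_2)-2)=0$, so two of the three factors have genus $2$.

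{\it Case (2)}. $X$ has no fibration onto a curve of genus $\geq 2$. We shall contradict (\ref{ass}).

We claim that $X$ has a rational fibration onto a smooth surface $Y$ of maximal Albanese dimension with $s:=q(Y)\geq 3$. If the Albanese map of $X$ is not generically finite, its Stein factorization provides one. Otherwise, since $\chi<q-3$, we may apply \cite[Theorem A]{PP} to a resolution of $X$. It gives a fibration onto a variety of dimension $1$ or $2$, whose smooth models have maximal Albanese dimension and irregularity greater than their dimension. Dimension $1$ is excluded in Case (2), and the claim follows.

The surface $Y$ has no fibration onto a curve of genus $\geq 2$, so $\chi(\OO_Y)\geq s-2\geq 1$. A surface of maximal Albanese dimension with $\chi(\OO_Y)>0$ is of general type. We take $Y$ minimal, and choose a resolution $V$ of $X$ on which $f:V\rightarrow Y$ is a morphism. Put $t=q-s\geq 0$.

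Suppose first that $t\geq 2$. Let $W$ be a complement of $f^*H^0(\Omega_Y)$ in $H^0(\Omega_V)$, so that $\dim W=t$. A holomorphic 1-form which restricts to zero on the general fiber is pulled back from $Y$. Therefore the wedge product gives an injection $W\otimes\omega_Y\hookrightarrow f_*\omega_V$. By (\ref{GV}), $\chi(f_*\omega_V)\geq t\chi(\OO_Y)$. Since $R^1f_*\omega_V=\omega_Y$, we obtain
$$\chi\geq(t-1)\chi(\OO_Y)\geq\chi(\OO_Y)+t-2\geq q-4.$$
This contradicts (\ref{ass}).

Suppose next that $t\leq 1$, so that $s\geq 5$. We check that
\begin{equation}\label{KY}
K_Y^2>9(s-4).
\end{equation}
By \ref{surf}(b) and Lemma \ref{quad},
$$K_Y^2>4\chi(\OO_Y)\geq(s-2)^2=9(s-4)+(s-5)(s-8).$$
This proves (\ref{KY}) unless $s=6$ or $s=7$. If $s=7$, then $\chi(\OO_Y)\geq 7$ and $K_Y^2>28$. If $s=6$ and $\chi(\OO_Y)\geq 5$, then $K_Y^2>20$. If $s=6$ and $\chi(\OO_Y)=4$, then $p_g(Y)=2s-3$, and $K_Y^2\geq 27$ by \ref{surf}(c). So (\ref{KY}) holds in all cases. The fibers of $f$ have genus $\geq 2$, so Theorem \ref{main}(i) gives
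$$\chi\geq\tfrac19K_Y^2>s-4\geq q-5.$$
This contradicts (\ref{ass}) as well.

It remains to realize all the pairs $(\chi,q)$, which is done in Example \ref{all}.
\end{proof}

\section{\bf Examples}

If $C\rightarrow B$ is a double cover of a curve of genus $b$ with $2r$ branch points, then the invariant and anti-invariant parts of $\chi(\omega_C)$ are $b-1$ and $b-1+r$. The invariants of the quotients by $\ZZ_2$ below follow from this and the K\"unneth formula. All group actions on products are diagonal.

\begin{exmp}\label{all}{\bf Smooth 3-folds with given $\chi\geq 1$ and $0\leq q\leq\chi+5$.}

For $q\leq 4$ we use a variant of the double cover construction in \cite[\S 5]{CC}. Take a minimal surface $S$ of general type with $p_g(S)=q(S)=q$ and a connected \'etale double cover $\tilde S\rightarrow S$. Such surfaces are classical for $0\leq q\leq 4$ (see \cite{BCP}). For $q=0$ take a Campedelli surface with torsion group $\ZZ_2^3$. For $q>0$ the cover always exists. Let $C$ be a hyperelliptic curve of genus $\chi+1$, with its hyperelliptic involution. Then $X=(\tilde S\times C)/\ZZ_2$ is smooth and minimal of general type, with invariants $(\chi,q)$.

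For $5\leq q\leq\chi+4$, let $C_1$ be a double cover of a curve of genus $q-3$ with $2(\chi-q+4)$ branch points. Let $C_2$ be a curve of genus $2$ which is a double cover of an elliptic curve. The minimal resolution $\Sigma$ of $(C_1\times C_2)/\ZZ_2$ is minimal of general type, with $\chi(\OO_\Sigma)=\chi$ and $q(\Sigma)=q-2$. Its product with a curve of genus $2$ has invariants $(\chi,q)$.

For $q=\chi+5$, take a product of curves of genera $2$, $2$ and $\chi+1$.
\end{exmp}

\begin{exmp}\label{sharp}{\bf The constants in Theorem \ref{main}.}

If $K_Y^2=9\chi(\OO_Y)$ and $C$ has genus $g\geq 2$, then $X=Y\times C$ gives equality in Theorem \ref{main}(i).

If $\Sigma\rightarrow B$ is a Kodaira fibration and $g(C)\geq 2$, then $f:\Sigma\times C\rightarrow B$ has $K_f^3=72\chi_f>0$. So the best constant $c$ in an inequality $K_f^3\leq c\chi_f$ lies between $72$ and $96$.
\end{exmp}

\begin{exmp}\label{Z3}{\bf A smooth minimal 3-fold with $\chi(\omega_X)<(g-1)\chi(\OO_Y)$.}

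Let $C$ be a cyclic triple cover of an elliptic curve, branched at three points with the same local monodromy. Then $g(C)=4$, and the two non-trivial eigenspaces of $H^0(\omega_C)$ have dimensions $1$ and $2$. The quotient $C^3/\ZZ_3$ has only points of type $\frac13(1,1,1)$. Its crepant resolution $X$ is minimal of general type, with $\chi(\omega_X)=1^3+2^3=9$. It has a rational fibration by curves of genus $4$ over the minimal model $Y$ of $C^2/\ZZ_3$. Here $\chi(\OO_Y)=4$, so $(g-1)\chi(\OO_Y)=12$.
\end{exmp}

\begin{exmp}\label{nonG}{\bf 3-folds of Cartier index two} (cf. \cite{EL, Ba}).

Let $X=(C_1\times C_2\times C_3)/\ZZ_2$, where each $C_i$ has genus $\geq 2$ and each involution has fixed points. Then $K_X$ is ample and $X$ has only terminal points of type $\frac12(1,1,1)$.

If the three involutions are hyperelliptic, then $p_g(X)=q(X)=0$. So Theorem \ref{pg0} fails for $X$.

Now let $C_1$ be a double cover of a curve of genus $b\geq 2$ with $2r>0$ branch points. Let $C_2$ and $C_3$ have genus $2$, with elliptic and rational quotient respectively. Then $q(X)=b+1$ and $\chi(\omega_X)=b-1-r$. For $r\gg 0$ this violates Theorem \ref{cast}. The fibrations over $(C_1\times C_2)/\ZZ_2$ and over $C_1/\ZZ_2$ then violate the two parts of Theorem \ref{main}.
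\end{exmp}

We end with two problems left open by this note.

\begin{question}
(1) What is the smallest constant $c$ such that $K_f^3\leq c\chi_f$ for all fibrations as in Section 4?

(2) Which Gorenstein minimal 3-folds of general type have $\chi(\omega_X)=q(X)-4$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ba} M. A. Barja, {\it Lower bounds of the slope of fibred threefolds}, arXiv:math/9909073.

\bibitem{BPS} M. A. Barja, R. Pardini, L. Stoppino, {\it Surfaces on the Severi line}, J. Math. Pures Appl. 105 (2016), 734--743.

\bibitem{BCP} I. Bauer, F. Catanese, R. Pignatelli, {\it Complex surfaces of general type: some recent progress}, in: Global aspects of complex geometry, Springer, 2006, 1--58.

\bibitem{Be} A. Beauville, {\it L'in\'egalit\'e $p_g\geq 2q-4$ pour les surfaces de type g\'en\'eral}, appendix to O. Debarre, Bull. Soc. Math. France 110 (1982), 319--346.

\bibitem{CC} M. Chen, A. Cui, {\it On canonically fibred algebraic 3-folds---some new examples}, arXiv:1005.3886.

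\bibitem{CH} M. Chen, C. D. Hacon, {\it On the geography of Gorenstein minimal 3-folds of general type}, Asian J. Math. 10 (2006), 757--763.

\bibitem{dJ} A. J. de Jong, {\it Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem{DL} J. Du, S. Ling, {\it Algebraic surfaces of general type with $p_g=2q-3$}, arXiv:2612.04806.

\bibitem{EL} L. Ein, R. Lazarsfeld, {\it Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997), 243--258.

\bibitem{En} I. Enoki, {\it Stability and negativity for tangent sheaves of minimal K\"ahler spaces}, Lecture Notes in Math. 1339, Springer, 1988, 118--126.

\bibitem{Fl} H. Flenner, {\it Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984), 635--650.

\bibitem{Fu} T. Fujita, {\it The sheaf of relative canonical forms of a K\"ahler fiber space over a curve}, Proc. Japan Acad. Ser. A 54 (1978), 183--184.

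\bibitem{GKPT} D. Greb, S. Kebekus, T. Peternell, B. Taji, {\it The Miyaoka--Yau inequality and uniformisation of canonical models}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 1487--1535.

\bibitem{Ha} C. D. Hacon, {\it A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004), 173--187.

\bibitem{HZ} Y. Hu, T. Zhang, {\it Fibered varieties over curves with low slope and sharp bounds in dimension three}, arXiv:1803.03884.

\bibitem{Ka} Y. Kawamata, {\it A product formula for volumes of varieties}, appendix to D.-Q. Zhang, Math. Ann. 339 (2007), 957--975.

\bibitem{Ke} S. Keel, {\it Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999), 253--286.

\bibitem{Ko86} J. Koll\'ar, {\it Higher direct images of dualizing sheaves I, II}, Ann. of Math. 123 (1986), 11--42; 124 (1986), 171--202.

\bibitem{Ko87} J. Koll\'ar, {\it Subadditivity of the Kodaira dimension: fibers of general type}, Adv. Stud. Pure Math. 10 (1987), 361--398.

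\bibitem{Ko89} J. Koll\'ar, {\it Flops}, Nagoya Math. J. 113 (1989), 15--36.

\bibitem{KM} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{La} A. Langer, {\it The Bogomolov--Miyaoka--Yau inequality for log canonical surfaces}, J. London Math. Soc. 64 (2001), 327--343.

\bibitem{MP} M. Mendes Lopes, R. Pardini, {\it On surfaces with $p_g=2q-3$}, Adv. Geom. 10 (2010), 549--555.

\bibitem{Mi84} Y. Miyaoka, {\it The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem{Mi87} Y. Miyaoka, {\it The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. 10 (1987), 449--476.

\bibitem{Mo} A. Moriwaki, {\it Relative Bogomolov's inequality and the cone of positive divisors on the moduli space of stable curves}, J. Amer. Math. Soc. 11 (1998), 569--600.

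\bibitem{Oh} K. Ohno, {\it Some inequalities for minimal fibrations of surfaces of general type over curves}, J. Math. Soc. Japan 44 (1992), 643--666.

\bibitem{Pa} R. Pardini, {\it The Severi inequality $K^2\geq 4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005), 669--672.

\bibitem{PP} G. Pareschi, M. Popa, {\it Strong generic vanishing and a higher-dimensional Castelnuovo--de Franchis inequality}, Duke Math. J. 150 (2009), 269--285.

\end{thebibliography}

\end{document}
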